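\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
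\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\boldsymbol u}

\title[LDP for wave equations with degenerate noise]{Large Deviations for Locally Damped Nonlinear Wave Equations with Highly Degenerate Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the full large deviation principle (LDP) for the empirical distributions of the three-dimensional cubic wave equation with localized damping and bounded localized noise, for every initial state of finite energy. The noise may be finite-dimensional in both space and time. The number of spatial modes it must excite depends only on the domain, not on the amplitude or the damping, and four suffice in a ball. The key estimate is a superexponential bound on the probability that the linearized equation cannot be stabilized. We also show that the rate function can depend on the initial state, even when every mode is forced.
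\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The empirical distribution $L_n$ of an ergodic Markov chain converges to the invariant measure. The {\it large deviation principle} (LDP) of Donsker and Varadhan \cite{DV75} measures how unlikely any other outcome is. Informally, it provides a rate function $I$ such that
\[\PP(L_n\approx\sigma)\approx e^{-nI(\sigma)}\quad\text{as }n\to\infty.\]

For the locally damped cubic wave equation with bounded noise, Chen, Liu, Xiang and Zhang \cite{CLXZ24} proved a local form of this principle when all determining modes are forced. The present paper has two aims:
\begin{enumerate}
\item To prove the full LDP, from every initial state, for a highly degenerate noise. The forced spatial modes are fixed by the domain, so the unstable directions may greatly outnumber them.
\item To decide whether the local restriction in \cite{CLXZ24} can be dropped while keeping one rate function for all initial states. The answer is negative.
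\end{enumerate}

\subsection{Main result}
Let $D\subset\R^3$ be a smooth bounded domain with outer normal $n(x)$. We consider
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u+a(x)\partial_tu+u^3=\eta(t,x),\quad x\in D,\\
u|_{\partial D}=0,\qquad u[0]=\bu,
\end{cases}
\end{equation}
where $u[t]=(u,\partial_tu)(t)$ lies in $\cH=H_0^1(D)\times L^2(D)$. Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$, with orthonormal eigenfunctions $e_j$. Fix a smooth orthonormal basis $(\alpha_k)$ of $L^2(0,1)$ and put $\alpha_k^T(t)=T^{-1/2}\alpha_k(t/T)$.

For $x_0\notin\overline D$, set $\Gamma(x_0)=\{x\in\partial D:(x-x_0)\cdot n(x)>0\}$. A {\it $\Gamma$-type domain} is a set $\{x\in D:\dist(x,\Gamma(x_0))<\delta\}$ with $\delta>0$. We keep the two standing assumptions of \cite{CLXZ24}.

\begin{enumerate}
\item[$\mathbf{(S1)}$] {\it The functions $a\ge0$ and $\chi$ belong to $C^\infty(\overline D)$, and each is bounded below by a positive constant on some $\Gamma$-type domain.}
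\item[$\mathbf{(S2)}$] {\it The probability densities $\rho_{jk}\in C^1(\R)$, $j,k\in\N$, vanish outside $[-1,1]$ and are positive at $0$.}
\end{enumerate}

Given $T>0$ and numbers $b_{jk}\ge0$, the noise on $(nT,(n+1)T)$ is $\eta_n(t-nT,x)$, where
\begin{equation}\label{noise}
\eta_n(t,x)=\chi(x)\sum_{j,k\in\N}b_{jk}\theta^n_{jk}\alpha^T_k(t)e_j(x)
\end{equation}
and the $\theta^n_{jk}$ are independent with densities $\rho_{jk}$. Then $\bu_n=u[nT]$ is a Markov chain, whose transition operator we denote by $P$. Its empirical distributions and its Donsker--Varadhan functional are
\begin{equation}\label{DV}
L_n=\frac1n\sum_{k=1}^n\delta_{\bu_k},\qquad I(\sigma)=\sup_{g\in C_b(\cH),\ g\ge1}\int_\cH\log\frac g{Pg}\,d\sigma.
\end{equation}

Let $N_0=N_0(D)$ be an integer such that
\begin{equation}\label{separate}
x\mapsto\big(e_j(x)/e_1(x)\big)_{j\le N_0}\quad\text{is injective on }D.
\end{equation}
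By Lemma~\ref{lem:separate}, such an integer exists for every $D$, and one can take $N_0=4$ for a ball.

\begin{maintheorem}
Assume $\mathbf{(S1)}$ and $\mathbf{(S2)}$. For all $T>0$ and $B_0>0$ there is $N=N(T,B_0)$ with the following property. If
\begin{equation}\label{coeff}
\sum_{j,k\in\N}b_{jk}\lambda_j^{2/7}\|\alpha_k\|_{L^\infty(0,1)}\le B_0T^{1/2}
\quad\text{and}\quad b_{jk}\ne0\ \text{ for }j\le N_0(D),\ k\le N,
\end{equation}
then the chain has a unique invariant measure $\mu_*$, its support $\cA$ is compact, and the following statements hold.
\begin{enumerate}
\item[(a)] {\rm\bf Full LDP.} For every $\bu\in\cH$ there is a good rate function $I_{\bu}$ on $\cP(\cH)$ such that, for all closed $F$ and open $G$ in $\cP(\cH)$,
\[\limsup_{n\to\infty}\frac1n\log\PP_{\bu}(L_n\in F)\le-\inf_FI_{\bu},\qquad
\liminf_{n\to\infty}\frac1n\log\PP_{\bu}(L_n\in G)\ge-\inf_GI_{\bu}.\]
\item[(b)] {\rm\bf Rate function.} For every $\bu$ we have $I_{\bu}\ge I$, with equality on $\cP(\cA)$. If $\bu\in\cA$, then $I_{\bu}=\infty$ outside $\cP(\cA)$. Both bounds in {\rm(a)} are uniform in $\bu\in\cA$.
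\item[(c)] {\rm\bf Mixing and uniform local LDP.} The law of $\bu_n$ tends to $\mu_*$ exponentially fast in the dual-Lipschitz distance. Let $f$ be bounded and Lipschitz, with $f(0)\ne\bar f:=\langle f,\mu_*\rangle$. Then there are $\varepsilon>0$ and a strictly convex real-analytic function $\mathcal I^f$ on $[\bar f-\varepsilon,\bar f+\varepsilon]$ such that
\begin{equation}\label{local}
\lim_{n\to\infty}\frac1n\log\PP_{\bu}\big(\langle f,L_n\rangle\in O\big)=-\inf_O\mathcal I^f
\end{equation}
for every open set $O$ contained in this interval. Both convergences are uniform on bounded sets of initial states.
\end{enumerate}
\end{maintheorem}

The Main Theorem of \cite{CLXZ24} is \eqref{local} for large $T$, under the stronger assumption that $b_{jk}\ne0$ for all $j,k\le N(T,B_0)$. Under that assumption on the coefficients, Chen and Xiang \cite{CX25} proved the full LDP for initial states in $\cA$, and they observed that $T$ may be arbitrary. In both papers the number of forced spatial modes depends on the amplitude and on the damping.

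The index $\bu$ in statement (a) is necessary.

\begin{theorem}\label{thm:example}
Suppose that $9\lambda_1$ is not an eigenvalue, which holds for generic $D$ by {\rm\cite{PS10}}. Let $\chi\equiv1$, let $(\alpha_k)$ be the trigonometric basis, let the $\rho_{jk}$ satisfy $\mathbf{(S2)}$ and be positive on $(-1,1)$, and let $a>0$ be a sufficiently small constant. Then there are arbitrarily large $T$, and positive $b_{jk}$ for which the sum in \eqref{coeff} is finite, with the following property. For $f=\min\{\|\cdot\|_\cH,1\}$ we have $f(0)\ne\bar f$, and there are $\bu_*\in\cH$, $p>0$ and an open interval $O$ such that
\[\PP_0\big(\langle f,L_n\rangle\in O\big)=0,\qquad \PP_{\bu_*}\big(\langle f,L_n\rangle\in O\big)\ge p^n\qquad\text{for all }n\ge1.\]
Moreover, $I_0\ne I_{\bu_*}$.
\end{theorem}

Thus \eqref{local} cannot be extended to all open sets, however many modes are forced.

\begin{remark}
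The number $N$ of temporal modes still depends on $B_0$. We do not know whether this dependence, or the geometric condition on $\chi$, can be removed. For $\bu\notin\cA$, we identify $I_{\bu}$ explicitly only on $\cP(\cA)$.
\end{remark}

\subsection{Strategy and ingredients}
The proofs in \cite{CLXZ24,CX25} use the fact that the linearized equation can be stabilized by the forced modes along {\it every} trajectory in a compact invariant set. Under \eqref{coeff} the unforced modes are reached through the nonlinearity, and this fact is no longer available. Stabilization with high probability is not enough either, since an exponentially rare event might consist entirely of exceptional trajectories. We proceed in three steps.

\begin{enumerate}
\item {\bf High-order variations.} Let $h$ be a function of time multiplied by an odd monomial in the forced profiles. Using short pulses in the forced modes, we imitate the force $\kappa(s_1^m+\dots+s_K^m)h$ for complex parameters $s_i$. The number $K$ is arbitrary, and $m$ does not depend on it.
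\item {\bf Singular trajectories.} Failure of stabilization over $n$ steps produces an adjoint solution that the noise hardly observes. This solution and the trajectory are determined by a bounded number of auxiliary parameters per step. The variations impose $K$ equations at a positive fraction of the steps. For large $K$ the equations prevail, and failure has probability at most $e^{-cn^2}$. The count relies on a sublevel set estimate whose constants are at most exponential in the number of variables.
\item {\bf Shadowing.} Outside an event that is negligible at the exponential scale, trajectories can be cut into loops, and the loops can be repeated. The errors at the junctions are corrected by small shifts of the noise. This gives the LDP without irreducibility.
\end{enumerate}

The second step is the main new ingredient. The first follows the geometric control method of Agrachev and Sarychev \cite{AS06}. Reconstructing trajectories from their low modes is an idea of Foias--Prodi type; see \cite{KS00}. The regularized inverse that defines our control comes from \cite{HM06,KNS20}, and the shift of a bounded noise from \cite{Shi15}. The cutting of trajectories adapts the subadditive method developed by Daures \cite{Dau25,Dau26} for reducible chains on discrete and Euclidean spaces.

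We briefly review other related work. The LDP for dissipative PDEs with bounded kicks was established in \cite{JNPS15}, and for the Navier--Stokes system with degenerate white noise in \cite{NPX23}. A local LDP for white-forced wave equations is due to Martirosyan and Nersesyan \cite{MN18}. Exponential mixing for \eqref{wave} with all determining modes forced was proved in \cite{LWXZZ24}, whose asymptotic compactness theorem we use. Mixing under highly degenerate bounded noise was obtained in \cite{KNS20} for parabolic equations and in \cite{CXZ26} for Schr\"odinger equations. These two papers use a noise that is rough in time and has infinitely many temporal modes. Liu and Lu \cite{LL26} used the saturation by odd polynomials to prove mixing for the cubic wave equation on the torus, with strictly positive damping and degenerate white noise.

Section~\ref{sec:model} states an abstract criterion, deduces the Main Theorem from it, and proves Theorem~\ref{thm:example}. The criterion is proved in Section~\ref{sec:proof}. The Appendix contains the sublevel set estimate and the proof of \eqref{separate}.

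\medskip
\noindent{\bf Notation.} The space $\cP(X)$ of Borel probability measures carries the weak topology, and $\langle f,\mu\rangle=\int f\,d\mu$. A rate function is good if its sublevel sets are compact. On $\R^K$ and $\C^K$, the symbol $\|\cdot\|$ denotes the maximum norm. We write $H^s$ for the domain of $(-\Delta)^{s/2}$, and $L^pL^q$ for $L^p(0,T;L^q(D))$. Inner products are extended {\it bilinearly} to complexified spaces, and $A^*$ is the corresponding transpose.

\section{Model and results}\label{sec:model}

\subsection{RDS setting and large deviations}
Let $\cH$ be a separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $\cZ$ be a Banach space, $\cE\subset\cZ$ a compact set, and $\cG_1\subset\cG_2\subset\cdots$ finite-dimensional subspaces of $\cZ$. Let $S\colon\cH\times\cE\to\cH$ be continuous, and Lipschitz in the first variable on bounded sets, uniformly in the second. A {\it trajectory} is a sequence $x_{k+1}=S(x_k,\zeta_k)$ with $\zeta_k\in\cE$. We write $x_k=S_k(x_0;\zeta_0,\dots,\zeta_{k-1})$.

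The random dynamical system (RDS) is obtained by taking i.i.d.\ forces $\eta_k$ with values in $\cE$. We call the noise {\it $N$-non-degenerate} if $\eta_k=\xi_k+\eta_k'$, where $\xi_k$ is independent of $\eta_k'$ and has a compactly supported $C^1$ density on $\cG_N$. Let $\cA(x)$ be the closure of the set of states reached from $x$, in zero or more steps, with forces in the support of the noise. Define $L_n$ and $I$ as in \eqref{DV}, and let $P_n$ be the $n$-step transition operator.

\begin{itemize}
\item[$\mathbf{(AC)}$] {\bf Asymptotic compactness.} There is a compact set $Y$ with $S(Y\times\cE)\subset Y$ such that $\dist(x_n,Y)\to0$, uniformly over all trajectories starting in a given bounded set.
\item[$\mathbf{(H)}$] {\bf Holomorphy and compact perturbation.} Let $\cO_r$ be the open $r$-neighbourhood of $Y\times\cE$ in $\cH_\C\times\cZ_\C$, for the maximum of the two norms. For some $\varrho>0$, the map $S$ extends to a bounded holomorphic map on $\cO_{4\varrho}$ that is real at real points. There are $\gamma>0$ and an operator $U$ with $\|U\|\le e^{-4\gamma}$ such that $D_xS-U$ is compact at every point of $Y\times\cE$.
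\end{itemize}

By $\mathbf{(AC)}$, each $\cA(x)$ is compact. The next notion replaces the usual coupling condition.

\begin{definition}\label{def:var}
An element $h\in\cZ$ is a {\it variation of order} $m\ge2$ if for each $K\in\N$ there is $C>0$ with the following property. For every small $\kappa>0$ there are $N$ and a polynomial map $\Theta\colon\R^K\to\cG_N$ with $\Theta(0)=0$ such that $S(x,\zeta+\Theta(s))$, initially defined for small $s$, continues to a holomorphic map $\Sigma$ on $\cO_{2\varrho}\times\{s\in\C^K:\|s\|<2\}$, and on this set
\begin{equation}\label{var}
\Big|\Sigma(x,\zeta,s)-S(x,\zeta)-\kappa\sum_{i=1}^Ks_i^m\,D_\zeta S(x,\zeta)h\Big|\le C\kappa^2.
\end{equation}
\end{definition}

Along a trajectory near $Y$ we write $A_k=D_xS(x_k,\zeta_k)$ and $B_k=D_\zeta S(x_k,\zeta_k)$.

\begin{itemize}
\item[$\mathbf{(V)}$] {\bf Detection by variations.} There are variations $h_1,h_2,\dots$, of any orders, with the following property. Along a trajectory in $Y$, suppose that $\psi_k=A_k^*\psi_{k+1}$, $|\psi_k|\le e^{2\gamma k}$ and $(\psi_{k+1},B_kh_i)=0$ for all $k\ge0$ and all $i$. Then $\psi_0=0$.
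\item[$\mathbf{(I)}$] {\bf Irreducibility to the origin.} The support of the noise contains $0$, $S(0,0)=0$, and $S_n(x;0,\dots,0)\to0$ uniformly on bounded sets.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Assume $\mathbf{(AC)}$, $\mathbf{(H)}$ and $\mathbf{(V)}$. There is $N$, independent of the law of the noise, such that statement {\rm(a)} of the Main Theorem holds for the RDS with any $N$-non-degenerate noise. If $\mathbf{(I)}$ also holds, then there is a unique invariant measure, its support is $\cA=\cA(0)$, and statements {\rm(b)} and {\rm(c)} hold.
\end{theorem}

\subsection{Proof of the Main Theorem}
Put $\cL=\partial_t^2-\Delta+a\partial_t$, and let $U(t)$ be the group on $\cH$ that solves $\cL v=0$. We use three known results, valid under $\mathbf{(S1)}$.

\begin{itemize}
\item[(F1)] The group $U(t)$ decays exponentially, and the solutions of \eqref{wave} with $\eta=0$ tend to zero uniformly for bounded initial data \cite{Zua90}; see also \cite[Section 2.2]{CLXZ24}.
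\item[(F2)] For each $R_0$ there is a bounded set $\mathscr B\subset H^{11/7}\times H^{4/7}$ such that $\dist_\cH(u[t],\mathscr B)\to0$, uniformly for bounded initial data and for forces of norm at most $R_0$ in $L^\infty(\R_+;H^{4/7})$ \cite[Theorem 1.1]{LWXZZ24}.
\item[(F3)] Let $q\in L^\infty(\R_+\times D)$, and let $\phi$ be a finite-energy solution of $\partial_t^2\phi-\Delta\phi-a\partial_t\phi+q\phi=0$ with the Dirichlet condition. If $\partial_n\phi=0$ on $\R_+\times\Gamma(x_0)$ for some $x_0\notin\overline D$, then $\phi=0$. This follows from the boundary observability inequality of \cite{Zha00}.
\end{itemize}

We equip $\cH$ with the equivalent Hilbert norm $|x|^2=\sum_{k\ge0}\|U(kT)x\|_\cH^2$. Then $U=U(T)$ satisfies $\|U\|\le e^{-4\gamma}$ for some $\gamma>0$. Let $\cZ$ be the completion of $L^1L^2$ for the norm
\[\|\zeta\|_\cZ=\max_{0\le t\le T}|z_\zeta(t)|,\qquad z_\zeta(t)=\int_0^tU(t-\tau)(0,\zeta(\tau))\,d\tau.\]
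Clearly $\|\zeta\|_\cZ\le C\|\zeta\|_{L^1L^2}$. For $v\in H_0^1(D)$, an integration by parts gives
\begin{equation}\label{weaknorm}
\|\beta(t)v\|_\cZ\le C_v\max_{0\le t\le T}\Big|\int_0^t\beta\Big|.
\end{equation}

By \eqref{coeff}, the noise lies in a closed ball $\cE$ of $L^\infty(0,T;H^{4/7})$ of radius $C_\chi B_0$. This ball is compact in $\cZ$, by the Arzel\`a--Ascoli theorem and weak-$*$ compactness. Set
\[g_j=\chi e_j,\qquad \cG_N=\operatorname{span}\{\alpha_k^Tg_j:j\le N_0,\ k\le N\},\qquad S(\bu,\zeta)=u[T].\]
The $g_j$ are linearly independent, because eigenfunctions are analytic in $D$. Hence \eqref{coeff} makes the noise $N$-non-degenerate. The energy estimate shows that $S$ is Lipschitz in $\bu$ on bounded sets. Hypothesis $\mathbf{(I)}$ follows from (F1) and $\mathbf{(S2)}$. To apply Theorem~\ref{thm:abstract}, it remains to check the continuity of $S$ and the other three hypotheses.

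\subsubsection{Verification of asymptotic compactness and holomorphy}
The solution satisfies
\[u[t]=U(t)\bu+z_\zeta(t)-\int_0^tU(t-\tau)(0,u^3(\tau))\,d\tau.\]
Since $H^1_0\subset L^6$, this is a polynomial equation in $C([0,T];\cH_\C)$. Its solutions are unique by Gronwall's lemma, and its linearization is an invertible Volterra operator. By the implicit function theorem, the solution path $\mathbf S(\bu,\zeta)$ is holomorphic near each point of $\cH\times\cE$. In particular, $S$ is continuous.

Let $Y$ be the set of states of bounded trajectories indexed by $\mathbb Z$. By (F2), the corresponding solutions lie at all times in the $\cH$-closure of $\mathscr B$, which is compact. The set $Y$ is invariant. A diagonal extraction shows that it is closed and attracts bounded sets uniformly. This proves $\mathbf{(AC)}$. By compactness, $\mathbf S$ is holomorphic and bounded on some $\cO_{4\varrho}$.

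Since $H^{11/7}\subset L^\infty$, solutions starting in $Y$ belong to $L^\infty(\R_+\times D)$. Let $v$ solve the linearized equation $\cL v+3u^2v=0$. Then
\[(D_xS-U)v[0]=-\int_0^TU(T-t)(0,3u^2v)\,dt.\]
The map $v[0]\mapsto v$ is compact from $\cH$ to $C([0,T];L^2)$, so $\mathbf{(H)}$ follows.

\subsubsection{Construction of variations}
Let $V_0=\operatorname{span}\{g_1,\dots,g_{N_0}\}$, and let $V_{l+1}$ be spanned by $V_l$ and the cubes of its elements. By polarization, $\bigcup_lV_l$ contains every monomial of odd degree in $g_1,\dots,g_{N_0}$.

\begin{proposition}\label{prop:var}
If $l\ge1$, $v\in V_l$ and $\beta\in C_c^\infty(0,T)$, then $\beta v$ is a variation of order $3^l$.
\end{proposition}

\begin{proof}
All polynomials below are in $s\in\C^K$, with real coefficients and no constant term. A {\it profile} is a polynomial $p(s)$ whose coefficients are smooth on $[0,T]\times\overline D$ and vanish on $\partial D$ and near $t=0$ and $t=T$. Put $\cD(p)=\cL p+p^3$. We call a $\cZ$-valued polynomial $H$ {\it simulable} if, for all $R,\delta>0$, there are a profile $p$ and a polynomial $\Theta$ with coefficients in some $\cG_N$ such that
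\begin{equation}\label{simul}
\|p\|_{L^2L^6}+\|\cD(p)+H-\Theta\|_\cZ\le\delta\qquad\text{for }\|s\|\le R.
\end{equation}
For a fixed profile $p_1$, H\"older's inequality gives
\begin{equation}\label{cross}
\cD(p_1+p_2)-\cD(p_1)-\cD(p_2)=3p_1^2p_2+3p_1p_2^2\to0\ \text{ in }L^1L^2\quad\text{as }p_2\to0\text{ in }L^2L^6.
\end{equation}
Hence sums of simulable polynomials are simulable. The class is also preserved by the substitution $s_i\mapsto s_i^3$.

\smallskip
\noindent{\it Step 1: $s_i^{3^l}\beta v$ is simulable for all $l\ge0$, $v\in V_l$ and $\beta\in C_c^\infty(0,T)$.}
For $l=0$, take $p=0$ and approximate $\beta$ by its expansion in the $\alpha_k^T$. Assume the claim for $l$, and put $m=3^l$. By the two closure properties, it suffices to treat $s_i^{3m}\beta v^3$ with $v\in V_l$.

Choose $\phi_0\in C_c^\infty(0,1)$ with $\int\phi_0=0$ and $\int\phi_0^3=1$. For large $n$ and $t_j=jT/n$, define
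\[\vartheta(t)=-\sum_{j=0}^{n-1}\Big(n^2\int_{t_j}^{t_{j+1}}\beta\Big)^{1/3}\phi_0\big(n^2(t-t_j)\big),\qquad \Xi(t)=\int_0^t\vartheta.\]
Both functions lie in $C_c^\infty(0,T)$, and
\[\|\vartheta\|_{L^2}^2=O(n^{-1/3}),\qquad\|\Xi\|_{L^\infty}=O(n^{-5/3}),\qquad\max_t\Big|\int_0^t(\vartheta^3+\beta)\Big|=O(n^{-1}).\]
The profile $p_1=s_i^m(\vartheta-a\Xi)v$ tends to zero in $L^2L^6$. The terms containing $\vartheta'$ cancel in $\cL p_1$, which leaves
\[\cL p_1=s_i^m\big(\vartheta''v-\vartheta\Delta v-\vartheta a^2v+\Xi\Delta(av)\big).\]
Also $p_1^3-s_i^{3m}\vartheta^3v^3\to0$ in $L^1L^2$. By \eqref{weaknorm},
\[\cD(p_1)+s_i^{3m}\beta v^3-s_i^m\vartheta''v\to0\quad\text{in }\cZ,\]
uniformly for $\|s\|\le R$. Fix a large $n$. By the induction hypothesis, $s_i^m\vartheta''v$ is simulated by some pair $(p_2,\Theta)$ to any accuracy. By \eqref{cross}, the pair $(p_1+p_2,\Theta)$ then simulates $s_i^{3m}\beta v^3$.

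\smallskip
\noindent{\it Step 2: Conclusion.}
Take $H=\kappa\sum_is_i^{3^l}\beta v$, and choose $p,\Theta$ as in \eqref{simul} with $R=2$ and $\delta=\kappa^2$. Put $e=\Theta-H-\cD(p)$. For $(x,\zeta)\in\cO_{2\varrho}$, consider the equation
\[w[\cdot]=\mathbf S\big(x,\ \zeta+H+e-3w^2p-3wp^2\big).\]
On bounded subsets of $C([0,T];\cH_\C)$, the map $w\mapsto3w^2p+3wp^2\in L^1L^2$ has size and Lipschitz constant $O(\kappa^2)$. For small $\kappa$, the contraction principle therefore gives a solution that is holomorphic in $(x,\zeta,s)$, and
\[w[T]=S(x,\zeta)+D_\zeta S(x,\zeta)H+O(\kappa^2).\]
The function $w+p$ solves the wave equation with force $\zeta+\Theta(s)$, and it has the same initial and final states as $w$. So $\Sigma=w[T]$ is the required continuation.
\end{proof}

\subsubsection{Verification of detection by variations}
Let the $h_i$ enumerate the products $\beta v$, where $v$ is an odd monomial in $g_1,\dots,g_{N_0}$ and $\beta$ runs through a countable subset of $C_c^\infty(0,T)$ that is dense in $L^2(0,T)$. Let $(\psi_k)$ be as in $\mathbf{(V)}$, and let $u\in L^\infty(\R_+\times D)$ be the underlying solution.

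Define $\Upsilon(t)\in\cH'=H^{-1}\times L^2$ by requiring that $\Upsilon(kT)=(\psi_k,\cdot)$ and that $\langle\Upsilon(t),v[t]\rangle$ be constant whenever $\cL v+3u^2v=0$. Then $\|\Upsilon(t)\|\le Ce^{2\gamma t/T}$. The second component $\phi(t)\in L^2$ of $\Upsilon(t)$ satisfies
\[(\psi_{k+1},B_kh)=\int_0^T\!\!\int_D\phi(kT+t)\,h(t)\,dx\,dt.\]
Hence, for almost every $t$, the function $\phi(t)$ is orthogonal to all odd monomials.

It follows that the signed measure $g_1\phi(t)\,dx$ annihilates all polynomials in the products $g_ig_j$. By the Weierstrass theorem, its image under $x\mapsto(g_ig_j(x))_{i,j\le N_0}$ is zero. The measure is carried by $\{\chi\ne0\}$, where this map is injective by \eqref{separate}. Therefore $\phi(t)=0$ on $\{\chi\ne0\}$.

To apply (F3), we show that $\phi$ has finite energy. Define $\iota\colon\cH\to\cH'$ by $\iota(v_0,v_1)=(av_0+v_1,v_0)$. The generator of $U(t)$ is symmetric for the bilinear form $\langle\iota\,\cdot,\cdot\rangle$, so the dual group satisfies $U(t)'\iota=\iota U(t)$. For $kT\ge t$, Duhamel's formula now gives
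\[\Upsilon(t)=U(kT-t)'\Upsilon(kT)-\iota\int_t^{kT}U(\tau-t)\big(0,3u^2\phi(\tau)\big)\,d\tau.\]
Since $\|U(t)\|\le Ce^{-4\gamma t/T}$, the first term vanishes as $k\to\infty$, and the integral converges in $\cH$, locally uniformly in $t$. Differentiating the limit, we find that $\iota^{-1}\Upsilon=(\phi,-\partial_t\phi)\in C(\R_+;\cH)$ and
\[\partial_t^2\phi-\Delta\phi-a\partial_t\phi+3u^2\phi=0.\]
As $\phi$ vanishes on a $\Gamma$-type domain, (F3) gives $\phi=0$, and so $\psi_0=0$. This proves $\mathbf{(V)}$, and the Main Theorem follows from Theorem~\ref{thm:abstract}. \qed

\begin{remark}
The profiles enter this proof only through their smoothness, boundary values, linear independence and separation property. In any domain they can therefore be replaced by the four functions $\chi e_1$ and $x_i\chi e_1$, $i=1,2,3$.
\end{remark}

\subsection{Dependence on the initial state}
The example rests on the classical bistability of a weakly damped Duffing oscillator. A small force can sustain a resonant oscillation that it is unable to create from rest.

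\begin{proof}[Proof of Theorem~\ref{thm:example}]
Expand $e_1^3=\sum_jc_je_j$. Then $c_1>0$. Since $e_1^3$ lies in the domain of $\Delta^2$, Weyl's law gives $\sum_j|c_j|\lambda_j^{2/7}<\infty$. Write $a=A^4$ with $A>0$ small, and put $\omega^2=\lambda_1+\frac34c_1A^2$. The function $u_*=A\cos(\omega t)e_1$ solves the wave equation with force
\[\zeta_*=-A^5\omega\sin(\omega t)\,e_1+\frac34A^3\cos(\omega t)\sum_{j\ge2}c_je_j+\frac14A^3\cos(3\omega t)\sum_{j\ge1}c_je_j.\]
Let $T\ge1/a$ be any multiple of $2\pi/\omega$. Then $\bu_*=(Ae_1,0)$ is a fixed point of $S(\cdot,\zeta_*)$. Let $\zeta_{jk}$ be the coefficients of $\zeta_*$ in the basis $\alpha_k^Te_j$, and set $b_{jk}=2|\zeta_{jk}|+b_{jk}'$. We take the $b'_{jk}>0$ so small that their contribution to the sum in \eqref{coeff} is finite, and their contribution to the noise is at most $A^7$ in $L^\infty L^2$.

\smallskip
\noindent{\it Step 1: Solutions starting at zero have size $O(A^3)$.}
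In this step we use the standard norm of $\cH$, and constants do not depend on $A$ or $T$. We have $\|U(t)\|\le Ce^{-at/2}$.

Consider first the linear equation $\cL z=\eta$ with $z[0]=0$. The coefficients $b'_{jk}$ contribute at most $CA^7/a=CA^3$. On each interval $(nT,(n+1)T)$, the rest of the force is obtained from $\zeta_*$ by multiplying each term by a number in $[-2,2]$. A term $c\,e^{i\nu t}e_j$ has the periodic response $c\,(\lambda_j-\nu^2+ia\nu)^{-1}e^{i\nu t}e_j$. For $(j,\nu)=(1,\omega)$ this is $O(A^5/A^2)$. For all other terms $|\lambda_j-\nu^2|\ge\lambda_j/C$, because $\lambda_1$ is simple and $9\lambda_1$ is not an eigenvalue. So the periodic response is $O(A^3)$ on each interval.

The solution differs from these responses by the free evolutions of jumps of size $O(A^3)$ at the times $nT$. As $aT\ge1$, they sum to $O(A^3)$. Thus $\sup_t\|z[t]\|_\cH\le CA^3$.

For the nonlinear solution, $M(t)=\sup_{\tau\le t}\|u[\tau]\|_\cH$ satisfies $M\le CA^3+CA^{-4}M^3$. Since $A^{-4}A^9=o(A^3)$, a continuity argument gives $M\le2CA^3$ for all times.

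\smallskip
\noindent{\it Step 2: Staying near $\bu_*$ has finite cost.}
For smooth $\beta$ vanishing near $0$, the function $\beta(t)e_j$ solves the linearized equation at $u_*$ with zero initial data and some force in $L^2L^2$. So $D_\zeta S(\bu_*,\zeta_*)$ maps the finite combinations of the $\alpha_k^Te_j$ onto a dense subspace of $\cH$. Since $D_xS(\bu_*,\zeta_*)-U$ is compact, there is a bounded operator $R$, with values in the span of finitely many $\alpha_k^Te_j$, such that
\[\|D_xS(\bu_*,\zeta_*)+D_\zeta S(\bu_*,\zeta_*)R\|<q<1\]
for the norm $|\cdot|$.

Let $r$ be small and $|x-\bu_*|\le r$. The force $\zeta_*+R(x-\bu_*)$ lies in the support of the noise, and it takes $x$ to within $qr$ of $\bu_*$. Balls of a fixed radius centred on this compact support have probabilities bounded below. Hence the chain started at $x$ lands in $\{|\cdot-\bu_*|\le r\}$ with probability at least some $p>0$ independent of $x$. Starting at $\bu_*$, it stays in this ball for $n$ steps with probability at least $p^n$.

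Now take $O=(\frac12A\sqrt{\lambda_1},2A\sqrt{\lambda_1})$. For small $A$ and $r$, the two estimates of the theorem follow. On the closed set of measures carried by the ball above, $I_0=\infty$, whereas $\inf I_{\bu_*}\le\log(1/p)$. Finally, $\cA\ne\{0\}$ gives $\bar f>0=f(0)$.
\end{proof}

\section{Proof of LDP in the abstract setting}\label{sec:proof}

Section~\ref{sec:singular} contains the main estimate. Section~\ref{sec:shadow} turns it into a shadowing property, and Section~\ref{sec:final} proves Theorem~\ref{thm:abstract}. Hypotheses $\mathbf{(AC)}$, $\mathbf{(H)}$ and $\mathbf{(V)}$ are assumed throughout.

\subsection{Singular trajectories}\label{sec:singular}
A {\it normalized adjoint sequence} along a trajectory consists of vectors $\varphi_k$ and numbers $r_k$ such that
\[\varphi_k=r_kA_k^*\varphi_{k+1},\qquad|\varphi_k|\le1,\qquad0\le r_k\le e^{2\gamma}.\]

\begin{lemma}\label{lem:detect}
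There is an integer $\nu>1/\varrho$ with the following property. Let $(x_k)_{0\le k\le\nu}$ be a trajectory within distance $1/\nu$ of $Y$, with a normalized adjoint sequence such that $|\varphi_0|=1$. Then $|(\varphi_{k+1},B_kh_i)|\ge1/\nu$ for some $k<\nu$ and $i\le\nu$.
\end{lemma}

\begin{proof}
Suppose there is a counterexample for every large $\nu$. Pass to a subsequence along which, for each $k$, the states, the forces and the $r_k^\nu$ converge, and $\varphi_k^\nu$ converges weakly to some $\varphi_k$. The limit is a trajectory in $Y$ with a normalized adjoint sequence, and $(\varphi_{k+1},B_kh_i)=0$ for all $k$ and $i$.

Since $A_k^*-U^*$ is compact, the numbers $\delta_k=\limsup_\nu|\varphi_k^\nu-\varphi_k|\le2$ satisfy $\delta_k\le e^{-2\gamma}\delta_{k+1}$. They therefore vanish, and $|\varphi_0|=1$. The sequence $\psi_k=r_0\cdots r_{k-1}\varphi_k$ contradicts $\mathbf{(V)}$.
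\end{proof}

On $Y\times\cE$, the operators $D_xS-U$ form a norm-compact set of compact operators. Hence there are an orthogonal projection $\Pi$ of finite rank $d$ and a number $\varrho_1\in(0,\varrho)$ such that
\begin{equation}\label{high}
\|(1-\Pi)D_xS\|\le e^{-7\gamma/2},\qquad\|(1-\Pi)(D_xS)^*\|\le e^{-7\gamma/2}\qquad\text{on }\cO_{\varrho_1}.
\end{equation}
Let $X$ be the set of states all of whose trajectories remain at distance at most $\min\{\varrho_1/2,1/\nu\}$ from $Y$. It is closed, bounded and invariant, and it contains $Y$. By $\mathbf{(AC)}$, it absorbs each bounded set in finite time. Let $C_0\ge1$ bound $\|D_xS\|$ on $X\times\cE$.

Fix a Euclidean norm $|\cdot|$ on $\cG_N$. Let $J$ and $B$ be the derivatives of $S_n$ with respect to $x$ and to $(\xi_0,\dots,\xi_{n-1})\in\cG_N^n$. We call a trajectory of length $n$ {\it singular} if there is $\psi\in\cH$ with
\begin{equation}\label{singular}
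|\psi|\le1,\qquad|J^*\psi|\ge e^{-\gamma n},\qquad|B^*\psi|\le e^{-n^2}.
\end{equation}

\begin{proposition}\label{prop:singular}
There is $N$ such that, for every $N$-non-degenerate noise, there is $c>0$ with
\[\sup_{x\in X}\PP_x\big((x_k)_{k\le n}\text{ is singular}\big)\le e^{-cn^2}\qquad\text{for all large }n.\]
\end{proposition}

\begin{proof}
Put
\[c_1=\frac{\gamma}{\log C_0+2\gamma},\qquad c_2=\frac{c_1}{3\nu^2},\qquad\epsilon=e^{-\gamma c_2n}.\]
Let $\bar m$ be the largest order of $h_1,\dots,h_\nu$, and fix $K$ with
\begin{equation}\label{K}
c_2K\ge8\bar m(2d+2).
\end{equation}
Let $\kappa>0$ be small, and let $N$ be the largest of the integers that Definition~\ref{def:var} provides for $h_1,\dots,h_\nu$.

Constants $C$ below do not depend on $\kappa$, $N$, $n$, $x$ or the law of the noise. The smallness required of $\kappa$ involves only such constants, so $N$ does not depend on the law. Constants $C'$ may depend on $\kappa$, $N$ and the law, but not on $n$ or $x$. We fix $x\in X$, condition on all the $\eta'_k$, and take $n$ large.

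\medskip
\noindent{\it Step 1: Normalization.}
Let $\psi$ satisfy \eqref{singular}. Set $\psi_n=\psi$ and $\psi_k=A_k^*\psi_{k+1}$. As in Pliss's lemma, put
\[w_k=\max_{k\le l\le n}e^{-2\gamma(l-k)}|\psi_l|,\qquad\varphi_k=\frac{\psi_k}{w_k},\qquad r_k=\frac{w_{k+1}}{w_k}.\]
This is a normalized adjoint sequence. We always have $w_k\le C_0w_{k+1}$, and $w_k=e^{-2\gamma}w_{k+1}$ unless $|\varphi_k|=1$. Since $w_0\ge e^{-\gamma n}$ and $w_n\le1$, at least $c_1n$ indices $k<n$ have $|\varphi_k|=1$. Moreover $w_k\ge(C_0e^\gamma)^{-n}$, so \eqref{singular} gives
\begin{equation}\label{unobserved}
|(\varphi_{k+1},B_kg)|\le\epsilon|g|\qquad\text{for }g\in\cG_N\text{ and }k<n.
\end{equation}

Apply Lemma~\ref{lem:detect} at each index $k\le(1-c_1/2)n$ with $|\varphi_k|=1$. There are at least $c_1n/2-1$ such indices, and each time produced by the lemma arises from at most $\nu$ of them. We obtain one $h\in\{h_1,\dots,h_\nu\}$ and a set $\cJ$ of at least $c_2n$ indices such that
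\begin{equation}\label{detected}
k+1\le(1-c_2)n\quad\text{and}\quad|(\varphi_{k+1},B_kh)|\ge1/\nu\qquad\text{for }k\in\cJ.
\end{equation}

From fixed $\epsilon$-nets, choose $y_{k+1},z_k\in\Pi\cH$ and $\tilde r_k\in[0,e^{2\gamma}]$ such that
\begin{equation}\label{label}
|\Pi x_{k+1}-y_{k+1}|\le\epsilon,\qquad|\Pi\varphi_k-z_k|\le\epsilon,\qquad|r_k-\tilde r_k|\le\epsilon\qquad\text{for }k<n.
\end{equation}
We call $(h,\cJ,y,z,\tilde r)$ a {\it label}. There are at most $(C/\epsilon)^{(2d+1)n}$ labels.

Fix a label. Let $W\subset\cG_N^n$ be the set of points in the support of $(\xi_k)_{k<n}$ whose trajectory has a normalized adjoint sequence satisfying \eqref{unobserved}--\eqref{label}. It is the projection of a Borel set, hence Lebesgue measurable. We shall prove that
\begin{equation}\label{goal}
\Leb(W)\le(C'\epsilon^{2d+2})^n.
\end{equation}
The density of $\xi_k$ is bounded, so summing over the labels then bounds the probability in question by $(C'\epsilon)^n\le e^{-cn^2}$.

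\medskip
\noindent{\it Step 2: Averaging over variations.}
Let $m$ be the order of $h$, and let $\Theta$ and $\Sigma$ be as in Definition~\ref{def:var}. Put $M=K|\cJ|$. For $s=(s_k)_{k\in\cJ}\in\C^M$, let $\hat\Theta(s)$ have components $\Theta(s_k)$ for $k\in\cJ$ and $0$ otherwise. Choose $\tau_0\in(0,1)$ such that $|\Theta|\le1$ and $\|\Theta\|_\cZ\le\kappa$ on $[-\tau_0,\tau_0]^K$. By translation invariance,
\[(2\tau_0)^M\Leb(W)=\int_{\cG_N^n}\Leb(W_\xi)\,d\xi,\qquad W_\xi=\{s\in[-\tau_0,\tau_0]^M:\xi+\hat\Theta(s)\in W\}.\]
The points $\xi$ with $W_\xi\ne\emptyset$ lie in a set of volume at most $C'^n$. It therefore suffices to prove the bound \eqref{goal} for each non-empty $W_\xi$.

Fix such a $\xi$ and a point $s^0\in W_\xi$. Let $x_k^0,\zeta_k^0,\varphi_k^0$ be the states, forces and adjoint vectors belonging to $s^0$. The forces $\zeta_k=\xi_k+\eta_k'$ are within $\kappa$ of $\zeta_k^0\in\cE$. Define
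\[\Sigma_k(v,s)=\Sigma(v,\zeta_k,s_k)\quad(k\in\cJ),\qquad\Sigma_k(v,s)=S(v,\zeta_k)\quad(k\notin\cJ).\]
For complex $v$ and $s$ with $|v-x_k^0|<\varrho_1/2$ and $\|s\|<3/2$, estimate \eqref{var} and Cauchy's inequalities give
\begin{gather}
|\Sigma_k(v,s)-S(v,\zeta_k^0)|+\|D_v\Sigma_k(v,s)-D_xS(v,\zeta_k^0)\|\le C\kappa,\label{close}\\
\big|\partial_{s_{k,i}}\Sigma_k(v,s)-\kappa m\,s_{k,i}^{m-1}D_\zeta S(v,\zeta_k^0)h\big|\le C\kappa^2\qquad(k\in\cJ,\ i\le K).\label{deriv}
\end{gather}
For small $\kappa$, the bounds \eqref{high} thus hold for $D_v\Sigma_k$ with the constant $e^{-3\gamma}$.

\medskip
\noindent{\it Step 3: Reconstruction from the label.}
Set $\tilde x_0=x$ and $\tilde\varphi_n=0$, and define
\begin{align*}
\tilde x_{k+1}(s)&=y_{k+1}+(1-\Pi)\Sigma_k(\tilde x_k(s),s),\\
\tilde\varphi_k(s)&=z_k+\tilde r_k(1-\Pi)D_v\Sigma_k(\tilde x_k(s),s)^*\tilde\varphi_{k+1}(s).
\end{align*}
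By \eqref{high}, \eqref{label} and \eqref{close},
\[|\tilde x_{k+1}-x_{k+1}^0|\le\epsilon+C\kappa+e^{-3\gamma}|\tilde x_k-x_k^0|.\]
So $\tilde x_k$ stays within $\varrho_1/4$ of $x_k^0$, and both sequences are well defined and holomorphic for $\|s\|<3/2$. In the same way, using $\tilde r_k\le e^{2\gamma}$ and $|\varphi^0_{k+1}|\le1$, we get
\[|\tilde\varphi_k-\varphi_k^0|\le C(\epsilon+\kappa)+e^{-\gamma}|\tilde\varphi_{k+1}-\varphi_{k+1}^0|.\]
Consequently, for all $\|s\|<3/2$,
\begin{equation}\label{rough}
|\tilde x_k-x_k^0|\le C(\epsilon+\kappa),\qquad|\tilde\varphi_k-\varphi_k^0|\le C(\epsilon+\kappa)+e^{-\gamma(n-k)}.
\end{equation}

Now let $s\in W_\xi$, with its own states $x_k$ and adjoint vectors $\varphi_k$. Then $x_{k+1}=\Sigma_k(x_k,s)$ and $A_k=D_v\Sigma_k(x_k,s)$ exactly. The same inductions apply without the terms $C\kappa$, and they keep $x_k$ in the ball where \eqref{close} holds. They give
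\begin{equation}\label{fine}
|\tilde x_k(s)-x_k|\le C\epsilon,\qquad|\tilde\varphi_k(s)-\varphi_k|\le C\epsilon+e^{-\gamma(n-k)}.
\end{equation}
By \eqref{detected}, we have $e^{-\gamma(n-k-1)}\le\epsilon$ for $k\in\cJ$.

\medskip
\noindent{\it Step 4: The equations.}
For $k\in\cJ$, put $a_k=(\varphi_{k+1}^0,D_\zeta S(x_k^0,\zeta_k^0)h)$, so that $|a_k|\ge1/\nu$. Define $M$ holomorphic functions of $M$ variables by
\[F_{k,i}(s)=\frac1{\kappa m a_k}\Big(\tilde\varphi_{k+1}(s),\ (\partial_{s_{k,i}}\Sigma_k)(\tilde x_k(s),s)\Big).\]
By \eqref{deriv} and \eqref{rough}, for $\|s\|\le1$,
\[|F_{k,i}(s)-s_{k,i}^{m-1}|\le C(\kappa+\epsilon)\le1/4,\]
provided $\kappa$ is small and $n$ is large.

For $s\in W_\xi$ we have $(\partial_{s_{k,i}}\Sigma_k)(x_k,s)=B_k\,\partial_i\Theta(s_k)$, where $\partial_i\Theta(s_k)\in\cG_N$. Hence \eqref{unobserved} and \eqref{fine} give $\|F(s)\|\le C'\epsilon$ on $W_\xi$. Lemma~\ref{lem:sublevel} and \eqref{K} now yield
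\[\Leb(W_\xi)\le\big(C'\epsilon^{1/(8(m-1))}\big)^M\le(C'\epsilon^{2d+2})^n.\qedhere\]
\end{proof}

\subsection{Coupling and shadowing}\label{sec:shadow}
From now on the noise is $N$-non-degenerate, with $N$ as in Proposition~\ref{prop:singular}. We divide time into {\it blocks} of a large length $\ell$. Let $\omega=(\xi_k,\eta_k')_{k<\ell}$ be the noise of one block, and let $\mathbf P$ be its law.

\begin{lemma}\label{lem:coupling}
There is $c>0$ such that, for every large $\ell$, there are $r_\ell,C_\ell>0$ with the following property. For $x\in X$ there is a set $G(x)$ with $\mathbf P(G(x))\ge1-e^{-c\ell^2}$. For $r=|x'-x|\le r_\ell$ there is a transformation $\Psi=\Psi_{x,x'}$ of the noise such that:
\begin{enumerate}
\item[(i)] $|S_k(x';\Psi\omega)-S_k(x;\omega)|$ is at most $C_\ell r$ for $k\le\ell$, and at most $2C_0^\ell r$ for $k=\ell$. The same is true with $\omega$ in place of $\Psi\omega$.
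\item[(ii)] $|S_\ell(x';\Psi\omega)-S_\ell(x;\omega)|\le2e^{-\gamma\ell}r$ for $\omega\in G(x)$.
\item[(iii)] $\|\Psi_*\mathbf P-\mathbf P\|_{\rm TV}\le C_\ell r$ and $\Psi_*(\mathbf 1_{G(x)}\mathbf P)\le2\mathbf P$.
\end{enumerate}
The sets and the transformations are jointly measurable in all arguments.
\end{lemma}

\begin{proof}
Let $J,B$ be the derivatives of $S_\ell$ at $(x,\omega)$. Put $\tau=e^{-2\ell^2}$ and $R=-B^*(BB^*+\tau)^{-1}J$. Then
\[J+BR=\tau(BB^*+\tau)^{-1}J,\]
which has norm at most $C_0^\ell$. If this norm exceeds $e^{-\gamma\ell}$, then for some unit vector $e$ the vector $\psi=\tau(BB^*+\tau)^{-1}e$ satisfies $|J^*\psi|>e^{-\gamma\ell}$. Also $|\psi|\le1$ and $|B^*\psi|^2\le\tau(e,\psi)\le\tau$. So the trajectory is singular.

Let $\rho$ be the density of $\xi=(\xi_k)_{k<\ell}$, and choose $\rho_0>0$ with $\mathbf P(\rho(\xi)<\rho_0)\le e^{-\ell^2}$. Define
\[G(x)=\{\omega:\|J+BR\|\le e^{-\gamma\ell},\ \rho(\xi)\ge\rho_0\}.\]
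Its probability is estimated by Proposition~\ref{prop:singular}. Let $\Psi$ replace $\xi$ by $\xi+R(x'-x)$ and leave $\eta'$ unchanged.

The map $S_\ell$ is holomorphic and bounded on a neighbourhood of $X\times\cE^\ell$ of uniform size. Taylor's formula therefore gives (i) and (ii). For the same reason, $R$ is smooth, bounded and Lipschitz in $\xi$, uniformly in $x$ and $\eta'$. So for small $r$ and fixed $\eta'$, the map $\Psi$ is injective on $\{\rho>0\}$, with Jacobian $1+O(C_\ell r)$. The image measure has density $\rho(\xi)/\det D\Psi$ at the point $\Psi\xi$, while $\rho(\Psi\xi)=\rho(\xi)+O(C_\ell r)$. Both statements in (iii) follow.
\end{proof}

A block with initial state $x$ and noise $\omega$ is {\it good} if $x\in X$ and $\omega\in G(x)$, and {\it bad} otherwise. Put $b=e^{\gamma\ell}/2\ge2$. Fix an integer $q$, independent of $\ell$, such that $2C_0^\ell\le b^q$ for all large $\ell$. Give good blocks the weight $-1$ and bad blocks the weight $q$. A sequence of consecutive blocks is {\it regular} if each of its non-empty initial parts has negative total weight.

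\begin{lemma}\label{lem:shadow}
Let $y\in X$ and $|y'-y|\le r\le r_\ell$. Let $E$ be a Borel set of noises of $n\ge1$ blocks whose trajectories from $y$ are regular. Then, with probability at least $3^{-n}\mathbf P^{\otimes n}(E)$, the chain started at $y'$ stays within $C_\ell r$ of one of these trajectories up to time $n\ell$, and ends within $r/2$ of it.
\end{lemma}

\begin{proof}
Run a trajectory from $y$, and construct one from $y'$ block by block. Use the transformed noise if the block of the first trajectory is good and the current distance is at most $r$. Otherwise use the same noise.

By Lemma~\ref{lem:coupling}(iii), the conditional law of each new block of noise is at most $3\mathbf P$. So the joint law is at most $3^n\mathbf P^{\otimes n}$. On $E$, an induction shows that the distance after $k\ge1$ blocks is at most $b^{w}r\le r/2$, where $w\le-1$ is their total weight. Lemma~\ref{lem:coupling}(i) controls the intermediate times.
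\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}\label{sec:final}

\subsubsection{Proof of statement {\rm(a)}: full LDP}
Fix $x\in\cH$. The measures $L_n$ lie in the compact set $\cP(\cA(x))$. For $\sigma\in\cP(\cH)$, put
\[\overline s(\sigma)=\inf_{G\ni\sigma}\limsup_{n\to\infty}\frac1n\log\PP_x(L_n\in G),\]
where $G$ runs through the open sets. Define $\underline s(\sigma)$ in the same way with $\liminf$. By \cite[Theorem 4.1.11]{DZ10} and compactness, it suffices to prove $\underline s\ge\overline s$. The rate function is then $I_x=-\overline s$.

Suppose that $\overline s(\sigma)>-\lambda$, where $0<\lambda<\infty$. Let $F\colon\cH\to\R^p$ be $1$-Lipschitz and bounded by $1$, with $\langle F,\sigma\rangle=0$. The sets $\{\mu:\|\langle F,\mu\rangle\|<\delta\}$, for such $F$ and $\delta>0$, form a neighbourhood base at $\sigma$.

Fix $F$ and a small $\delta>0$. Choose $\ell$ so large that $\log3\le\delta\ell$ and $2e^{-c\ell^2\delta/2}\le e^{-\lambda\ell}$. Then choose $r\le r_\ell$ with $C_\ell r\le\delta$, and divide $\cA(x)$ into $n_*$ Borel cells of diameter at most $r/2$.

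\medskip
\noindent{\it Step 1: Regular times.}
Only boundedly many blocks start outside $X$. So for large $n$, the probability that more than $\delta n$ of the first $n$ blocks are bad is at most $2^ne^{-c\ell^2\delta n/2}\le e^{-\lambda\ell n}$. Since $\overline s(\sigma)>-\lambda$, there are arbitrarily large $n$ for which the event
\[E_n=\big\{\|\langle F,L_{n\ell}\rangle\|\le\delta,\ \text{at most $\delta n$ of the first $n$ blocks are bad}\big\}\]
has probability at least $e^{-\lambda\ell n}$.

We measure time in blocks. Call $k\in\{0,\dots,n\}$ regular if the sequence of blocks from $k$ to $n$ is regular. In particular, $n$ is regular. Each irregular time begins an interval of non-negative weight, and in such an interval at least a fraction $1/(q+1)$ of the blocks are bad. Proceeding from left to right, we cover the irregular times by disjoint intervals of this kind. Hence on $E_n$ there are at most $(q+1)\delta n$ irregular times.

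\medskip
\noindent{\it Step 2: Cutting into loops.}
Let $s_1$ be the first regular time. Given $s_i$, let $Q_i$ be the cell occupied at that time, and let $t_i$ be the last regular time at which the chain is in $Q_i$. If $t_i<n$, let $s_{i+1}$ be the next regular time after $t_i$. The cells $Q_i$ are distinct, so there are at most $n_*$ {\it loops} $[s_i,t_i]$. For large $n$, their lengths $n_i=t_i-s_i$ satisfy
\[\sum_in_i\ge n-n_*-(q+1)\delta n\ge(1-(q+2)\delta)n.\]
Let $v_i\in\mathbb Z^p$ be the integer part of the sum of $F$ along the $i$-th loop. Then $\|\sum_iv_i\|\le(q+4)\delta\ell n$.

The pattern $(s_i,t_i,Q_i,v_i)_i$ takes at most $n^C$ values, with $C$ independent of $n$. Fix a pattern that occurs on $E_n$ with probability at least $n^{-C}e^{-\lambda\ell n}$. Let $p_i$ be the supremum over $y\in Q_i$ of the probability that $n_i$ blocks started at $y$ are regular, end in $Q_i$, and have $F$-sum within $1$ of $v_i$. By the Markov property,
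\[\prod_ip_i\ge n^{-C}e^{-\lambda\ell n}.\]

\medskip
\noindent{\it Step 3: Repeating the loops.}
Let $\hat Q_i$ be the union of the closed balls of radius $r/2$ centred in $Q_i$. Every point of $\hat Q_i$ is within $r$ of every point of $Q_i$. By Lemma~\ref{lem:shadow}, from any point of $\hat Q_i$, with probability at least $3^{-n_i}p_i$, the chain is again in $\hat Q_i$ after $n_i$ blocks and has $F$-sum within $1+\delta\ell n_i$ of $v_i$.

The passage from $t_i$ to $s_{i+1}$ is regular too. By the same lemma, the chain moves from $\hat Q_i$ to $\hat Q_{i+1}$ in $s_{i+1}-t_i$ blocks with probability bounded below. It also reaches $Q_1$ from $x$ in $s_1$ blocks with positive probability.

Keep $n$ fixed, and let the total number of steps $t$ tend to infinity. Run through each loop $R$ times before passing to the next, where $R$ is as large as $t$ allows. Then $t=R\ell\sum_in_i+O(1)$. This event has probability at least $c'(3^{-n}n^{-C}e^{-\lambda\ell n})^R$, with $c'>0$ independent of $t$. On it,
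\[t\,\|\langle F,L_t\rangle\|\le R(q+6)\delta\ell n+O(1).\]
Taking $n$ so large that $C\log n\le\delta\ell n$, we obtain
\[\liminf_{t\to\infty}\frac1t\log\PP_x\big(\|\langle F,L_t\rangle\|<3(q+6)\delta\big)\ge-\frac{\lambda+2\delta}{1-(q+2)\delta}.\]
Since $q$ does not depend on $\delta$, letting $\delta\to0$ gives $\underline s(\sigma)\ge-\lambda$. This proves (a).

\subsubsection{Proof of statement {\rm(b)}: rate function}
For $g\in C_b(\cH)$ with $g\ge1$, put $V=\log(g/Pg)$. The Markov property gives $\EE_xe^{n\langle V,L_n\rangle}\le\sup g$. By Chebyshev's inequality, $I_x(\sigma)\ge\langle V,\sigma\rangle$. Hence $I_x\ge I$.

Now assume $\mathbf{(I)}$, and let $\mathcal B\supset X$ be any bounded invariant set. For every $r>0$ and all large $n_0$,
\begin{equation}\label{irred}
\inf_{x\in\mathcal B,\ y\in\cA}\PP_x(|x_{n_0}-y|<r)>0.
\end{equation}
Indeed, the sets attainable from $0$ increase with time, so finitely many trajectories of a common length end in an $r/2$-net of $\cA$. From $\mathcal B$, wait until the chain is in $X$, apply small forces until it is near $0$, and then follow one of these trajectories. The probability is bounded below, because $S$ is uniformly continuous on $X\times\cE$.

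Define $s^*$ like $\overline s$, with $\sup_{x\in\cA}\PP_x$ in place of $\PP_x$. Define $s_*$ like $\underline s$, with $\inf_{x\in\mathcal B}\PP_x$. We claim that
\begin{equation}\label{concave}
s_*\Big(\frac{\sigma_1+\sigma_2}2\Big)\ge\frac{s^*(\sigma_1)+s^*(\sigma_2)}2\qquad\text{for }\sigma_1,\sigma_2\in\cP(\cA).
\end{equation}
Suppose that $s^*(\sigma_i)>-\lambda_i$. Take any $1$-Lipschitz $F$ bounded by $1$, and choose $\delta,\ell,r$ as in the proof of (a). Repeat Step 1 with the initial point in $\cA$, select the most likely value of the first regular time, and apply the Markov property at that time. For $i=1,2$, this gives an arbitrarily large $n_i$, a point $y_i\in\cA$, and a set of regular sequences of $n_i$ blocks from $y_i$. This set has probability at least $e^{-(\lambda_i+C\delta)\ell n_i}$, and on it the average of $F$ is within $C\delta$ of $\langle F,\sigma_i\rangle$. Here $C$ depends only on $q$ and the $\lambda_i$.

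From any point of $\mathcal B$, approach $y_i$ by \eqref{irred}, and then shadow such a sequence by Lemma~\ref{lem:shadow}. Repeat this with $i=1$ during the first half of the time, and with $i=2$ during the second half. The cost and duration of the approaches are negligible for large $n_i$. Letting $\delta\to0$ proves \eqref{concave}.

Taking $\sigma_1=\sigma_2$ gives $s_*=s^*$ on $\cP(\cA)$. So the LDP holds uniformly on $\cA$ with the rate function $-s^*$, which is convex by \eqref{concave} and lower semicontinuity. By Varadhan's lemma and convex duality \cite[Theorem 4.5.10]{DZ10}, it is the Legendre transform of
\[C(\cA)\ni V\mapsto\lim_{n\to\infty}\frac1n\log\sup_{x\in\cA}\EE_xe^{n\langle V,L_n\rangle}.\]
For a Feller chain on a compact space, this transform is the Donsker--Varadhan functional; see \cite{DV75} and \cite[Section 3.2.2]{CLXZ24}. By Tietze's theorem, that functional is the restriction of $I$ to $\cP(\cA)$. Finally, every $x\in\cH$ lies in some $\mathcal B$, so $I_x\le-s_*=I$ on $\cP(\cA)$. This proves (b).

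\subsubsection{Proof of statement {\rm(c)}: mixing and uniform local LDP}
We first prove a spectral gap, in the manner of \cite{HM08}. Let $[g]$ be the H\"older seminorm of exponent $1/2$ on $X$. Fix a large $\ell$ with
\[(2e^{-\gamma\ell})^{1/2}+e^{-c\ell^2}(2C_0^\ell)^{1/2}\le1/4.\]
Extend $g$ to $\cH$ without changing $[g]$ or its oscillation $\Osc g$. For $x,x'\in X$ at distance $r\le r_\ell$, Lemma~\ref{lem:coupling} gives
\[|P_\ell g(x)-P_\ell g(x')|\le\tfrac14[g]\,r^{1/2}+C_\ell r\Osc g.\]
Hence $[P_\ell g]\le\frac14[g]+C_1\Osc g$ for some $C_1$. By iteration, $[P_{k\ell}g]\le\frac14[g]+2C_1\Osc g$ for all $k\ge1$.

Put $\|g\|_*=\max\{\Osc g,[g]/(4C_1)\}$, and choose $r$ with $4C_1(2r)^{1/2}\le1/2$. Let $n_0$ be a large multiple of $\ell$, and let $p_0>0$ be the infimum in \eqref{irred}. If $\|g\|_*\le1$, then $\Osc P_{n_0}g\le1-p_0/2$ and $[P_{n_0}g]\le3C_1$. So $P_{n_0}$ is a strict contraction for $\|\cdot\|_*$.

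The compact invariant set $\cA$ carries an invariant measure $\mu_*$. We conclude that $P_n\to\langle\cdot,\mu_*\rangle$ exponentially fast in the operator norm of $C_b^{1/2}(X)$. Since $X$ absorbs bounded sets, this gives exponential mixing and the uniqueness of $\mu_*$. By \eqref{irred}, $\supp\mu_*=\cA$.

The operators $g\mapsto P(e^{\beta f}g)$ on $C_b^{1/2}(X)$ depend analytically on $\beta$. We apply perturbation theory to the simple leading eigenvalue, as in \cite{HH01}. It gives a function $\Lambda$, analytic near $0$, such that for small real $\beta$
\begin{equation}\label{pressure}
\frac1n\log\EE_xe^{n\beta\langle f,L_n\rangle}\to\Lambda(\beta)
\end{equation}
uniformly on $X$, and hence on bounded sets. Moreover,
\[\Lambda'(0)=\bar f,\qquad\Lambda''(0)=\EE_{\mu_*}\big(g(x_1)-Pg(x_0)\big)^2,\qquad\text{where }g=\sum_{k\ge0}P_k(f-\bar f).\]
If $\Lambda''(0)=0$, then by continuity $g(S(x,\zeta))=Pg(x)$ for all $x\in\cA$ and all $\zeta$ in the support of the noise. At $(0,0)$ this gives $f(0)-\bar f=g(0)-Pg(0)=0$, which is excluded.

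Thus $\Lambda'$ is an analytic diffeomorphism from a neighbourhood of $0$ onto a neighbourhood of $\bar f$. The formula $\mathcal I^f(\Lambda'(\beta))=\beta\Lambda'(\beta)-\Lambda(\beta)$ defines a strictly convex analytic function near $\bar f$. The upper bound in \eqref{local} follows from \eqref{pressure} by Chebyshev's inequality on each side of $\bar f$. Under the law tilted by $e^{n\beta\langle f,L_n\rangle}$, the same inequality shows that $\langle f,L_n\rangle\to\Lambda'(\beta)$ in probability. Undoing the tilt gives the lower bound. Both bounds are uniform on bounded sets, and the proof of Theorem~\ref{thm:abstract} is complete. \qed

\appendix
\section{Some auxiliary results}

\subsection{Sublevel sets in high dimension}
The next lemma is a quantitative relative of the inequality between multiplicity and log canonical threshold in \cite{dFEM04}. What matters here is that its constant does not depend on $M$ or $F$.

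\begin{lemma}\label{lem:sublevel}
Let $r\in\N$. Let $F=(F_1,\dots,F_M)$ be holomorphic near $\{s\in\C^M:\|s\|\le1\}$, with $|F_i(s)-s_i^r|\le1/4$ on this polydisc. Then, for $0<\epsilon<1/2$,
\[\Leb\{s\in[-1,1]^M:\|F(s)\|\le\epsilon\}\le\big(C_r\epsilon^{1/(8r)}\big)^M,\]
where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
We use standard facts on finite holomorphic maps; see \cite[Chapter 5]{GH78}. On the boundary of the polydisc, $\|F\|\ge3/4$. So $F$ is proper over $\{\|w\|<1/2\}$. By Rouch\'e's theorem, each of these fibres has $r^M$ points, counted with multiplicity.

At a zero $z$ of $F$, let $\mathscr O_z$ be the ring of holomorphic germs, and let $\mathfrak a_z$ be the ideal generated by the $F_i$. Then $\sum_z\dim\mathscr O_z/\mathfrak a_z=r^M$. The module $\mathfrak a_z^k/\mathfrak a_z^{k+1}$ is generated over $\mathscr O_z/\mathfrak a_z$ by the monomials of degree $k$ in the $F_i$. Hence
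\[\sum_z\dim\mathscr O_z/\mathfrak a_z^M\le r^M\binom{2M-1}M<(4r)^M.\]
There is therefore a non-zero polynomial $p$, of degree less than $4r$ in each variable, that lies in $\mathfrak a_z^M$ at every zero $z$. Normalize its largest coefficient to have modulus $1$. Then $|p|\le(4r)^M$ on the polydisc.

Let $\sigma_k(w)$ be the $k$-th elementary symmetric function of the $r^M$ values of $p$ on $F^{-1}(w)$. It is holomorphic for $\|w\|<1/2$ and bounded by $(4r^2)^{Mk}$. It is also $O(\|w\|^{Mk})$ as $w\to0$, because $|p|\le C\|F\|^M$ near the zeros of $F$. The Schwarz lemma gives $|\sigma_k(w)|\le(8r^2\|w\|)^{Mk}$. The usual bound for the roots of a monic polynomial then yields
\begin{equation}\label{psmall}
|p(s)|\le2(8r^2\epsilon)^M\qquad\text{whenever }\|F(s)\|\le\epsilon.
\end{equation}

A polynomial $p_1$ in one variable, of degree less than $4r$, satisfies
\[\int_{-1}^1|p_1|^{-1/(8r)}\,dt\le C_r|c|^{-1/(8r)}\]
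for each of its non-zero coefficients $c$. To see this, write $p_1=c_0\prod_j(t-z_j)/\max\{1,|z_j|\}$, note that $|c_0|\ge2^{-4r}|c|$, and apply H\"older's inequality. Using this estimate in one variable after another, we get $\int_{[-1,1]^M}|p|^{-1/(8r)}\le C_r^M$. The lemma follows from \eqref{psmall} and Chebyshev's inequality.
\end{proof}

\subsection{Separation of points by eigenfunctions}

\begin{lemma}\label{lem:separate}
Every smooth bounded domain $D\subset\R^3$ satisfies \eqref{separate} for some $N_0$. For a ball, $N_0=4$ suffices.
\end{lemma}

\begin{proof}
Let $(y,t)\in\partial D\times[0,t_0)$ be boundary normal coordinates. Let $\mathcal W$ be the space of $w\in C^\infty(\overline D)$ with $w=\Delta w=\Delta^2w=0$ on $\partial D$. It contains all eigenfunctions. The eigenfunction expansion of each $w\in\mathcal W$ converges in $H^6$, hence in $C^4(\overline D)$.

By Hopf's lemma, $g=w/e_1$ is smooth on $\overline D$, and $\|g\|_{C^2}\le C\|w\|_{C^3}$. On $\partial D$ we have $\Delta w=2\,\partial_te_1\,\partial_tg$, so $\partial_tg=0$ there. Thus $g$ is a $C^1$ function of $(y,t^2)$, with norm at most $C\|w\|_{C^3}$. Let $\mathcal M$ be the compact manifold $\overline D$ with $(y,t^2)$ as boundary coordinates.

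The quotients $w/e_1$ include $C_c^\infty(D)$. They also realize every smooth $1$-jet along $\partial\mathcal M$. Indeed, given smooth $f_0$ and $f_2$ on $\partial D$, take $g=f_0(y)+t^2f_2(y)+t^3f_3(y)$ near the boundary. Then $e_1g$ and $\Delta(e_1g)$ vanish on $\partial D$. Since $\Delta^2(e_1t^3f_3)=24f_3\,\partial_te_1$ on $\partial D$, a suitable $f_3$ makes $\Delta^2(e_1g)$ vanish there too.

So these quotients separate points and tangent vectors of $\mathcal M$. By compactness, finitely many of them form an injective $C^1$ immersion. This property is stable under $C^1$ perturbations, so we may replace each $w$ by a finite part of its eigenfunction expansion. This proves \eqref{separate}.

For the unit ball, $e_2/e_1,e_3/e_1,e_4/e_1$ span the same space as the functions $w(r)x_i/r$, where $r=|x|$, $w(0)=0$ and $w>0$ on $(0,1)$. The function $w$ satisfies
\[(r^2e_1^2w')'=\big(2-(\lambda_2-\lambda_1)r^2\big)e_1^2w.\]
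Hence $r^2e_1^2w'$ first increases and then decreases, and it vanishes at $r=0$ and $r=1$. So $w'>0$ on $(0,1)$, and $x\mapsto w(r)x/r$ is injective.
\end{proof}

\end{document}
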